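\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ar}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Christoffel duality and Lax matrices.\\
A short proof of the discrete Lawson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobenko and Romon that discrete minimal
surfaces in $\Sp^3$ correspond to discrete CMC surfaces in $\R^3$ with the same
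conformal metric and the same Lax matrices. As in their theorem, CMC nets in
spheres of any radius are included. The proof rests on one observation: written
in a pair of quaternionic frames, the Christoffel formula on an edge is
equivalent to the special form of the Lax matrix on that edge.
\end{abstract}

\section{Introduction}

Lawson \cite{L} showed that a simply connected minimal surface in $\Sp^3$ is
isometric to a surface of constant mean curvature (CMC) in $\R^3$. Bobenko and
Romon \cite[Theorem~7]{BR} proved a version of this for quadrilateral nets. Their
correspondence preserves the discrete conformal metric of Bobenko and Suris
\cite{BS}, and corresponding nets come from the same Lax matrices, those of
Bobenko and Pinkall \cite{BP}.

The proof in \cite{BR} has two halves. First, the immersion formulas are shown to
produce CMC nets, by separate computations for the two ambient spaces and the two
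lattice directions. Then the Lax matrices of a given net are rebuilt, one
quadrilateral after another, from its edge labelings, the angles between edges
and normals, and the cross ratios.

Here we prove the same result (Theorem~\ref{thm:Lawson}) without any of these
three ingredients. Both halves follow from a single equivalence,
Lemma~\ref{lem:edge}, which says that the Christoffel formula on an edge is a
conjugation of quaternions. It holds for an arbitrary choice of frames at the
vertices. The Lax matrices can therefore be read off on all edges at once, and
they commute at two values of the spectral parameter for a trivial reason. One
multiplication (Lemma~\ref{lem:face}) shows that they commute at all values.

Several ideas come from earlier work. The immersion formulas are those of
\cite{B,BP,BR}, and Lemma~\ref{lem:dual} is a computation from \cite{BS}. The idea
of testing commutation at two spectral values is in \cite[Lemma~1]{BR}. There it
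needs the normal form of the matrices and the relation $uu'=vv'$ as hypotheses,
whereas here both are consequences. The Euclidean limit is \cite[Remark~1]{BR}; we
use it in place of a separate Euclidean computation. Whatever we need of these
facts is proved below.

A second route to a Lawson correspondence, through Calapso transformations and
conserved quantities, is due to Burstall, Hertrich-Jeromin, Rossman and Santos
\cite{BuHRS,BuHR}. It covers hyperbolic space too, but it works in M\"obius or Lie
geometry rather than with the Lax matrices and immersion formulas that are part
of our statement. For a gauge equivalent Lax representation of Euclidean CMC nets
see \cite{HSS}.

\medskip

Nets are maps defined on $\Z^2$, and lower indices denote shifts, so that a face
is $(F,F_1,F_{12},F_2)$. On an edge $(0,i)$, $i=1,2$, we write $\dd F=F_i-F$. Edge
functions carry the labels $0i$ and $i,12$ when several edges are involved. We
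identify $\R^4$ with the quaternions $\HH$ and split
\[
\HH=C\oplus C^\perp,\qquad C=\operatorname{span}(1,\qk),\qquad
C^\perp=\operatorname{span}(\qi,\qj).
\]
Then $C$ is a commutative field, $C^\perp C^\perp\subset C$, and $pz=\bar zp$ for
$z\in C$, $p\in C^\perp$.

\section{CMC nets and their conformal metric}

For $\kappa>0$ let $M_\kappa\subset\HH$ be the sphere of radius $\kappa^{-1/2}$
about $0$, and let $M_0=\operatorname{Im}\HH=\R^3$. A \emph{circular Q-net} in
$M_\kappa$ is a map $F:\Z^2\to M_\kappa$ with nonzero edges and circular faces
(in $\R^3$ lines count as circles). It comes with a Gauss map $N$, a unit vector
tangent to $M_\kappa$ at $F$, whose edges are parallel to those of $F$. The area
of a face is $\Ar(F)=\frac12(F_{12}-F)\wedge(F_2-F_1)$, and the mixed area
$\Ar(\cdot,\cdot)$ is its polar form.

\begin{definition}[\cite{BPW,BHL}]
The net $(F,N)$ has \emph{constant mean curvature} $H$ if $\Ar(F,N)=-H\Ar(F)$ on
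every face, that is, if $\Ar(F,F^*)=0$ for
\[
F^*=N+HF .
\]
It is \emph{minimal} if $H=0$. A \emph{discrete conformal metric} of such a net is
a function $s:\Z^2\to\R\setminus\{0\}$, with $s_{12}\ne s$ and $s_1\ne s_2$ on
every face, that satisfies the Christoffel formula
\begin{equation}\label{eq:dual}
\dd F^*=\frac{\dd F}{s\,s_i}\qquad\text{on every edge.}
\end{equation}
\end{definition}

This is the metric of \cite[Corollary~18, Theorem~19]{BS}. It exists whenever the
faces are nondegenerate and $F^*$ is not constant, and as in \cite{BR} we take it
as given.\footnote{For $H\ne0$ the dual used in \cite{BR} is $F^*/H$. This changes
$s$ by a constant factor on one of the two checkerboard sublattices, which is the
usual ambiguity of $s$. For $H=0$ and $H=1$ the normalizations agree.} In
\cite[Section~5]{BR} the signs are assumed to be
\begin{equation}\label{eq:signs}
s\,s_1<0<s\,s_2 .
\end{equation}
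We need this only to bring the Lax matrices to their traditional form.

Formula \eqref{eq:dual} is all that one has to check in order to recognize a CMC
net.

\begin{lemma}\label{lem:dual}
Let $F:\Z^2\to M_\kappa$ have nonzero edges, let $N$ be a unit vector tangent to
$M_\kappa$ at $F$, and let \eqref{eq:dual} hold for some $H$ and some $s$ with
$s_{12}\ne s$, $s_1\ne s_2$. Then the faces of $F$ are planar, $\dd N$ is parallel
to $\dd F$, and $\Ar(F,F^*)=0$. If $\kappa>0$, the faces are circular and have
nonzero area.
\end{lemma}

\begin{proof}
Parallelism is clear. Put $r=1/s$. The sum of \eqref{eq:dual} around a face
vanishes, which means
\[
\frac{r_{12}F_{12}-rF}{r_{12}-r}=\frac{r_1F_1-r_2F_2}{r_1-r_2}=:O .
\]
Hence there are vectors $x,y$ with
$(F,F_1,F_{12},F_2)=O+(sx,\,s_1y,\,s_{12}x,\,s_2y)$, and the face is planar. Now
\eqref{eq:dual} gives $F^*_2-F^*_1=(r_1-r_2)x$ and $F^*_{12}-F^*=(r-r_{12})y$. Each
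diagonal of $F^*$ is thus parallel to the other diagonal of $F$, so
$\Ar(F,F^*)=0$.

On a sphere, planar faces are circular. A face of zero area would be collinear,
and would have only two distinct vertices $F=F_{12}$ and $F_1=F_2$. This forces
$x=y=0$, which is excluded.
\end{proof}

\section{Loop group description}

\subsection{Lax systems and frames}

Fix a function $s$ with $s_{12}\neq s$ and $s_1\neq s_2$. For real $\gamma$ put
\[
\mu=e^{\gamma\qk},\qquad
\zeta(\gamma)=s_i\,\mu^{-1}-s^{-1}\mu\in C\quad\text{on the edge }(0,i).
\]
Note that $\zeta(-\gamma)=\overline{\zeta(\gamma)}$, and that $\zeta(\gamma)\ne0$
if $\sin2\gamma\ne0$. A \emph{Lax system} assigns to each edge a function
\begin{equation}\label{eq:L}
L(\gamma)=a+\zeta(\gamma)\,p,\qquad a\in C,\quad 0\ne p\in C^\perp,
\end{equation}
in such a way that on each face
\begin{equation}\label{eq:flat}
L_{1,12}(\gamma)\,L_{01}(\gamma)=L_{2,12}(\gamma)\,L_{02}(\gamma)
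\qquad\text{for all }\gamma .
\end{equation}
The norm
\begin{equation}\label{eq:norm}
|L(\gamma)|^2=|a|^2+|p|^2\Bigl(s_i^2+s^{-2}-2\,\frac{s_i}{s}\cos2\gamma\Bigr)
\end{equation}
is even in $\gamma$, and positive if $\sin2\gamma\neq0$.

A \emph{frame} is a solution $\Phi(\gamma):\Z^2\to\Sp^3$ of $\Phi_i=(L/|L|)\Phi$
whose value at the origin is a smooth loop with the twisting property
$\Phi(\gamma+\pi)=\qk\,\Phi(\gamma)\,\qk^{-1}$. By \eqref{eq:flat}, any such initial
loop determines a frame, defined for all $\gamma$ at which no $L$ vanishes. Since
$L$ is twisted, the frame is twisted at every vertex.

To compare with \cite{BP,BR}, put $\lambda=e^{\ci\gamma}$ and represent
\[
\qi=\begin{pmatrix}0&-\ci\\-\ci&0\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\qk=\begin{pmatrix}-\ci&0\\0&\ci\end{pmatrix},\qquad\text{so that}\quad
\mu=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.
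\]
Under \eqref{eq:signs} let $u=\sqrt{-ss_1}$ and $v=\sqrt{ss_2}$. We say that a Lax
system is in \emph{normal form} if $p=p^\circ$, where $p^\circ_{01}=u\,\qj/s_1$ and
$p^\circ_{02}=v\,\qi/s_2$. Then $L_{01}/|L_{01}|$ and $L_{02}/|L_{02}|$ are the Lax
matrices of \cite{BP,BR},
\begin{equation}\label{eq:UV}
\mathcal U=\frac1\alpha\begin{pmatrix}a&-\lambda u-\lambda^{-1}u^{-1}\\
\lambda u^{-1}+\lambda^{-1}u&\bar a\end{pmatrix},\qquad
\mathcal V=\frac1\beta\begin{pmatrix}b&-\ci\lambda v+\ci\lambda^{-1}v^{-1}\\
\ci\lambda v^{-1}-\ci\lambda^{-1}v&\bar b\end{pmatrix},
\end{equation}
with complex $a,b$ and with $\alpha=|L_{01}|$, $\beta=|L_{02}|$.

The factors $\alpha,\beta$ agree on opposite edges of a face, as is required
there. Indeed $\alpha^2=\alpha_0+t$ and $\beta^2=\beta_0-t$, where $t=2\cos2\gamma$
and $\alpha_0,\beta_0>0$. Taking norms in \eqref{eq:flat} gives
$(\beta_0'-t)(\alpha_0+t)=(\alpha_0'+t)(\beta_0-t)$, with primes marking the
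opposite edges. The negative roots of the two sides coincide, and so do the
positive ones.

\subsection{Nets in spheres}

For $0<\gamma<\pi/2$ the immersion formula is
\begin{equation}\label{eq:S3}
F=\frac{\Phi(\gamma)^{-1}\mu\,\Phi(-\gamma)}{\sin2\gamma},\qquad
N=-\Phi(\gamma)^{-1}\qk\mu\,\Phi(-\gamma),\qquad
H=\cos2\gamma,\quad\kappa=\sin^22\gamma .
\end{equation}
This is the formula of \cite{BR} with $\lambda_1=\lambda_2^{-1}=e^{\ci\gamma}$,
scaled to $M_\kappa$. For any unit quaternions $\Phi(\pm\gamma)$, it gives a point
$F\in M_\kappa$ and a unit vector $N\perp F$. The following lemma is the key to the
paper.

\begin{lemma}\label{lem:edge}
Fix $0<\gamma<\pi/2$ and two arbitrary maps $\Phi(\pm\gamma):\Z^2\to\Sp^3$. Define
$F,N,H$ by \eqref{eq:S3}, and on an edge put $T=\Phi_i\Phi^{-1}$. Then
\eqref{eq:dual} holds on this edge if and only if
\[
T(\pm\gamma)=a+\zeta(\pm\gamma)\,p\qquad\text{for some }a\in C,\ p\in C^\perp .
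\]
In that case $|\dd F|=2|s_i|\,|p|$.
\end{lemma}

\begin{proof}
Write $\zeta=\zeta(\gamma)$. Since $\cos2\gamma-\qk\sin2\gamma=\mu^{-2}$, we have
\[
F^*=\frac{\Phi(\gamma)^{-1}\mu^{-1}\,\Phi(-\gamma)}{\sin2\gamma}.
\]
So \eqref{eq:dual}, in the form $s_iF_i^*-s^{-1}F_i=s_iF^*-s^{-1}F$, reads
\[
\Phi_i(\gamma)^{-1}\zeta\,\Phi_i(-\gamma)=\Phi(\gamma)^{-1}\zeta\,\Phi(-\gamma),
\qquad\text{that is,}\qquad T(-\gamma)=\zeta^{-1}\,T(\gamma)\,\zeta .
\]
As $\zeta\ne0$, the quaternion $T(\gamma)$ can be written in exactly one way as
$a+\zeta p$, and $\zeta^{-1}(a+\zeta p)\zeta=a+\bar\zeta p$. This proves the
equivalence. Finally,
\[
\Phi_i(\gamma)\,\dd F\,\Phi(-\gamma)^{-1}
=\frac{\mu T(-\gamma)-T(\gamma)\mu}{\sin2\gamma}
=\frac{\mu\bar\zeta-\zeta\mu^{-1}}{\sin2\gamma}\,p=2s_i\,\qk p .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:S3}
Let $\Phi$ be a frame of a Lax system, and let $0<\gamma<\pi/2$. Then
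\eqref{eq:S3} is a circular Q-net in $M_\kappa$ with constant mean curvature $H$
and metric $s$. Its edge lengths are
\begin{equation}\label{eq:length}
|\dd F|=2|s_i|\,|p|\,/\,|L(\gamma)| .
\end{equation}
\end{theorem}

\begin{proof}
We have $T(\pm\gamma)=L(\pm\gamma)/|L(\gamma)|$. Apply Lemma~\ref{lem:edge}, and then
Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Nets in Euclidean space}

With a dot for $\partial/\partial\gamma$ and everything evaluated at $\gamma=0$, the
Euclidean immersion formula is
\begin{equation}\label{eq:R3}
\hat N=-\Phi^{-1}\qk\,\Phi,\qquad \hat F=-\Phi^{-1}\dot\Phi-\tfrac12\hat N .
\end{equation}

\begin{theorem}\label{thm:R3}
Let $\Phi$ be a frame of a Lax system with $L(0)\ne0$ on all edges. Then
\eqref{eq:R3} is a circular Q-net in $\R^3$ with constant mean curvature $1$ and
metric $s$. If $L(\pi/2)\neq0$ on all edges, one obtains in the same way a net with
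constant mean curvature $-1$ and metric $s$.
\end{theorem}

\begin{proof}
We have $\Phi(\gamma)^{-1}\mu\,\Phi(-\gamma)=1+2\gamma\hat F+O(\gamma^2)$. Hence, as
$\gamma\to0$, the nets \eqref{eq:S3} satisfy $F-1/\sin2\gamma\to\hat F$,
$N\to\hat N$ and $H\to1$. Circularity and the identities \eqref{eq:dual} and
\eqref{eq:length} pass to the limit. In particular the edges stay nonzero, and
Lemma~\ref{lem:dual} applies.

At $\gamma=\pi/2$ the twisting gives $\Phi(\gamma)^{-1}\mu\,\Phi(-\gamma)=\qk$. So
$F-\qk/\sin2\gamma$ and $N$ converge to maps into $\qk^\perp\cong\R^3$ as
$\gamma\to\pi/2$, while $H\to-1$, and the same argument applies.
\end{proof}

\section{From CMC nets back to Lax matrices}

We now show that Theorem~\ref{thm:S3} produces every CMC net in a sphere, up to
scaling.

\begin{theorem}\label{thm:converse}
Let $(F,N)$ be a circular Q-net in $M_\kappa$ with constant mean curvature $H$ and
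metric $s$, where $H=\cos2\gamma_0$, $\kappa=\sin^22\gamma_0$ and
$0<\gamma_0<\pi/2$. Then $(F,N)$ is given by \eqref{eq:S3} at $\gamma=\gamma_0$, for
a frame of a Lax system. If \eqref{eq:signs} holds, this system can be taken in
normal form.
\end{theorem}

Besides Lemma~\ref{lem:edge}, the proof needs one fact about a single face.

\begin{lemma}\label{lem:face}
Suppose that four functions of the form \eqref{eq:L} satisfy \eqref{eq:flat} at
$\gamma=\pm\gamma_0$, where $0<\gamma_0<\pi/2$. Then they satisfy it for all
$\gamma$, and $p_{1,12}\,p_{01}=p_{2,12}\,p_{02}$.
\end{lemma}

\begin{proof}
The $C^\perp$-part of $L_{i,12}L_{0i}$ is a combination of $\cos\gamma$ and
$\sin\gamma$. Its $C$-part is
$a_{i,12}a_{0i}+\zeta_{i,12}\,\bar\zeta_{0i}\;p_{i,12}\,p_{0i}$, where
\[
\zeta_{i,12}\,\bar\zeta_{0i}=(s_{12}\mu^{-1}-s_i^{-1}\mu)(s_i\mu-s^{-1}\mu^{-1})
=\mathrm{const}-\Bigl(\mu^2+\frac{s_{12}}s\,\mu^{-2}\Bigr).
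\]
The last bracket does not depend on $i$. So the difference of the two sides of
\eqref{eq:flat} is
\begin{equation}\label{eq:D}
D(\gamma)=c-\Bigl(\mu^2+\frac{s_{12}}s\,\mu^{-2}\Bigr)Z+X\cos\gamma+Y\sin\gamma ,
\end{equation}
with constants $c,Z\in C$ and $X,Y\in C^\perp$, where
$Z=p_{1,12}\,p_{01}-p_{2,12}\,p_{02}$. The odd part of $D$ is
$(s_{12}/s-1)\sin2\gamma\;\qk Z+Y\sin\gamma$. It vanishes at $\gamma_0$ and
$s_{12}\ne s$, so $Z=Y=0$. Then $D(\gamma_0)=0$ gives $c=X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The maps $x\mapsto\varphi^{-1}x\psi$ with $\varphi,\psi\in\Sp^3$ form $SO(4)$, which
is transitive on orthonormal pairs. So at each vertex we can choose
$\Phi(\pm\gamma_0)$ satisfying \eqref{eq:S3}. Any choice will do.

Lemma~\ref{lem:edge} gives $a$ and $p\ne0$ on each edge, and we define $L(\gamma)$
by \eqref{eq:L} for all $\gamma$. At $\pm\gamma_0$ we have $L=\Phi_i\Phi^{-1}$, so
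both sides of \eqref{eq:flat} equal $\Phi_{12}\Phi^{-1}$. By Lemma~\ref{lem:face},
$L$ is a Lax system. At the origin take a twisted loop through the two chosen
values, for instance by extending a smooth path on $[-\pi/2,\pi/2]$ that equals $1$
near both ends. The resulting frame has the chosen values $\Phi(\pm\gamma_0)$ at
every vertex.

Now assume \eqref{eq:signs}. Since $s_1$ and $s_2$ have opposite signs and
$\qi\qj=-\qj\qi=\qk$,
\[
p^\circ_{1,12}\,p^\circ_{01}
=\operatorname{sign}(s_1)\frac{\sqrt{-ss_{12}}}{s_{12}}\,\qk
=p^\circ_{2,12}\,p^\circ_{02}.
\]
By Lemma~\ref{lem:face}, the two products of $p$ around a face agree as well.
Hence $g_i=p^\circ g\,p^{-1}$, with $g=1$ at the origin, consistently defines a map
$g:\Z^2\to C\setminus\{0\}$. The Lax system
\[
g_iLg^{-1}=g_iag^{-1}+\zeta\,p^\circ
\]
is in normal form and has the frame $(g/|g|)\Phi$. As $g$ commutes with $\qk$ and
does not depend on $\gamma$, the nets \eqref{eq:S3} and \eqref{eq:R3} are unchanged.
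\end{proof}

\section{The discrete Lawson correspondence}

It remains to change the spectral parameter.

\begin{theorem}[Bobenko--Romon]\label{thm:Lawson}
Let $(F,N)$ be a circular Q-net in $M_\kappa$, $\kappa>0$, with constant mean
curvature $H$ and discrete conformal metric $s$. Let $H'^2+\kappa'=H^2+\kappa$ with
$\kappa'\ge0$. If $\kappa'=0$, assume that
\begin{equation}\label{eq:regular}
(H'-H)\,|\dd F|^2\ne2\,s\,s_i\qquad\text{on every edge.}
\end{equation}
Then there is a circular Q-net $(F',N')$ in $M_{\kappa'}$ with constant mean
curvature $H'$ and the same metric $s$. After scaling to $H^2+\kappa=1$, the two
nets come from one frame through the immersion formulas of Theorems~\ref{thm:S3}
and~\ref{thm:R3}. Under \eqref{eq:signs}, this frame has the Lax matrices
\eqref{eq:UV}.

In particular, a minimal net in $\Sp^3$ is given by \eqref{eq:S3} with
$\gamma=\pi/4$, and \eqref{eq:R3} with the same Lax matrices is a net in $\R^3$ with
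mean curvature $1$ and the same metric.
\end{theorem}

Condition \eqref{eq:regular} is not written in \cite{BR}, but it is implicit there.
It says exactly that the Lax matrices are defined at the point where the Euclidean
formula is evaluated; see Remark~\ref{rem:regular}.

\begin{proof}
The scaling $(F,N,H,\kappa,s)\mapsto(\rho F,N,H/\rho,\kappa/\rho^2,\sqrt\rho\,s)$,
$\rho>0$, applied to both nets, preserves the statement. So let $H^2+\kappa=1$, and
write $H=\cos2\gamma_0$, $H'=\cos2\gamma'$ with $0<\gamma_0<\pi/2$ and
$0\le\gamma'\le\pi/2$. Theorem~\ref{thm:converse} provides a Lax system and a frame.
If $\kappa'>0$, apply Theorem~\ref{thm:S3} at $\gamma'$. If $\kappa'=0$, note that
\eqref{eq:norm} and \eqref{eq:length} give
\begin{equation}\label{eq:ratio}
\frac{|L(\gamma')|^2}{|L(\gamma_0)|^2}=1+(H-H')\,\frac{|\dd F|^2}{2\,s\,s_i}.
\end{equation}
This is nonzero by \eqref{eq:regular}, so Theorem~\ref{thm:R3} applies.
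\end{proof}

\begin{remark}\label{rem:regular}
Condition \eqref{eq:regular} cannot be dropped. Identity \eqref{eq:ratio} holds for
every Lax system that generates $(F,N)$. If \eqref{eq:regular} fails for $H'=1$,
then $\beta=0$ at $\lambda=1$ in \eqref{eq:UV}, and formula \eqref{eq:R3} has no
meaning.

For a minimal net in $\Sp^3$ this happens only on an edge with $F_i=-N$. Indeed,
$L(0)=0$ forces $ss_i=1$, hence $\dd N=\dd F$ and $|\dd F|^2=2$, and then
$|F_i+N|^2=2+2\langle\dd N,N\rangle=2-|\dd N|^2=0$. An example is the very coarse
Clifford torus $F=(\ci^m,(-1)^n)/\sqrt2$, $N=(-\ci^m,(-1)^n)/\sqrt2$ in
$\mathbb C^2$, with $s=(-1)^m$.
\end{remark}

\begin{remark}
One can also start in $\R^3$, although Theorem~\ref{thm:Lawson} does not need this.
Let $(\hat F,\hat N)$ have mean curvature $1$ and metric $s$. Assume that
$\dd\hat F\perp\hat N+\hat N_i$, which is automatic when $\hat N_i\ne\hat N$. Then
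$\hat N_i\dd\hat F=-\dd\hat F\,\hat N$.

At each vertex choose $\varphi\in\Sp^3$ with $\hat N=-\varphi^{-1}\qk\varphi$. Put
$\Psi=\varphi\exp(-\gamma(\hat F+\hat N/2))$ and $T=\Psi_i\Psi^{-1}$. The quaternion
$\varphi_i\dd\hat F\,\varphi^{-1}$ anticommutes with $\qk$, so it equals $2s_i\qk p$
with $0\neq p\in C^\perp$. From
\[
T(0)\qk-\qk T(0)=\varphi_i\dd\hat N\,\varphi^{-1},\qquad
\dot T(0)=-\varphi_i\dd(\hat F+\hat N/2)\,\varphi^{-1}
\]
and \eqref{eq:dual} we get $T(0)=a+\zeta(0)p$ with $a\in C$, and
$\dot T(0)=\dot\zeta(0)p$. So $L=a+\zeta p$ equals $T+O(\gamma^2)$. Hence
$D(0)=\dot D(0)=0$ in \eqref{eq:D}, which again forces $D\equiv0$. A frame of $L$ that
equals $\Psi+O(\gamma^2)$ at the origin gives back $(\hat F,\hat N)$ through
\eqref{eq:R3}, and gives its spherical partners through \eqref{eq:S3}.
\end{remark}

\paragraph{Conclusion and open questions.}
The discrete Lawson correspondence comes down to a conjugation on each edge and a
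multiplication on each face. Neither step uses the signs \eqref{eq:signs}, so nets
with self-intersecting faces are covered as well. We have not treated hyperbolic
space, and it would be interesting to know whether a complex spectral parameter
gives an equally short proof there. The question raised in \cite{BR}, of a
geometrically defined metric for the whole associated family, is not addressed by
our argument.

\end{document}
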